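\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\reals}{\mathbf{R}}
\newcommand{\bd}{\partial\Omega}
\newcommand{\E}{\mathcal{E}}
\newcommand{\MG}{\mathcal{M}_G}
\newcommand{\HL}{\mathbf{M}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The mixed problem with arbitrary decompositions of the boundary]
{The mixed problem in Lipschitz domains: a characterization of the
admissible decompositions of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Omega\subset\reals^n$, $n\geq2$, be a bounded Lipschitz domain, let
$D\subset\bd$ be any Borel set of positive surface measure, and let
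$N=\bd\setminus D$. We determine exactly when there is an exponent $p>1$ for
which the mixed problem for the Laplacian, with Dirichlet data in $W^{1,p}(D)$
and Neumann data in $L^p(N)$, has solutions whose gradient has non-tangential
maximal function in $L^p$. The necessary and sufficient condition involves only
surface measure: the points at which $D$ has small density over a range of
scales must form a set which, on those scales, has dimension less than $n-2$.
For each fixed $p$ in $(1,2]$, we also show that solvability is equivalent to a
testing condition on the Green function of the mixed problem. Solutions are
unique for every decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\reals^n$, $n\geq2$, be a bounded Lipschitz domain with
surface measure $\sigma$ and outer normal $\nu$. Let $D\subset\bd$ be a Borel
set with $\sigma(D)>0$ and put $N=\bd\setminus D$. The subject of this paper is
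the \emph{$L^p$-mixed problem}
\begin{equation}\label{MP}
\left\{
\begin{array}{ll}
\Delta u=0 & \text{in }\Omega,\\
u=f_D & \text{on } D,\\
\partial u/\partial\nu=f_N\qquad & \text{on } N,\\
(\nabla u)^*\in L^p(\bd).
\end{array}
\right.
\end{equation}
The star denotes the non-tangential maximal function, and the boundary
conditions hold $\sigma$-a.e.\ in the sense of non-tangential limits. We call
the problem \emph{solvable} if it has a solution for all $f_N\in L^p(N)$ and
$f_D\in W^{1,p}(D)$. The space $W^{1,p}(D)$ consists of the restrictions to $D$
of elements of $W^{1,p}(\bd)$, with the quotient norm.

The Dirichlet, regularity and Neumann problems in Lipschitz domains were solved
by Dahlberg \cite{D}, Jerison and Kenig \cite{JK}, Verchota \cite{V}, and
Dahlberg and Kenig \cite{DK}. Kenig \cite[Problem 3.2.15]{K} asked for a
corresponding theory of the mixed problem. Brown \cite{B} and Sykes and Brown
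\cite{SB} obtained one when $D$ and $N$ meet at an angle less than $\pi$, and
Lanzani, Capogna and Brown \cite{LCB} treated a class of planar graph domains.
In a general Lipschitz domain, Ott and Brown \cite{OB} proved solvability for
$p$ near $1$ when the interface between $D$ and $N$ is locally a Lipschitz
graph. Taylor, Ott and Brown \cite{TOB} reached the same conclusion when $D$ is
open, satisfies a corkscrew condition, and has an Ahlfors regular boundary of
dimension close to $n-2$. Their paper is the starting point for this one.

Later work has improved the exponent or the class of operators. Brown and
Croyle \cite{BC} and Dong and Li \cite{DL} found explicit ranges of $p$ under
flatness assumptions on $\Omega$. Dong and Ulmer \cite{DU} treated variable
coefficients, again assuming a corkscrew condition and a restriction on the
dimension of the interface. All of these results give sufficient conditions on
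the decomposition. Here we find a condition which is both necessary and
sufficient, with no background hypothesis on $D$.

Let $\Delta_r(x)=B_r(x)\cap\bd$, and let $r_0$ be the small length fixed in
Section~\ref{prelim}. For $\eta>0$ and $0<t\leq r\leq r_0$, define
\begin{equation}\label{sparse}
D(\eta;t,r)=\{y\in D:\ \sigma(D\cap\Delta_s(y))\leq\eta s^{n-1}
\text{ for all } s\in[t,r]\}.
\end{equation}
This is the part of $D$ near which $D$ is sparse at every scale from $t$ to
$r$. Our condition is that there be positive constants $\eta$, $\epsilon$ and
$K$ such that
\begin{equation}\label{geo}
\sigma\big(D(\eta;t,r)\cap\Delta_r(x)\big)\leq K\,t^{1+\epsilon}r^{n-2-\epsilon},
\qquad x\in\bd,\quad 0<t\leq r\leq r_0 .
\end{equation}
The right-hand side is the size, in a surface ball of radius $r$, of the
$t$-neighborhood of a regular set of dimension $n-2-\epsilon$. The condition is
invariant under bi-Lipschitz maps and does not refer to the interface.

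For the decompositions of \cite{TOB}, the set \eqref{sparse} is empty when
$\eta$ is small. Section~\ref{examples} contains examples which show what
\eqref{geo} means when $D$ is not uniformly thick. If $D$ has an outward
quadratic cusp, the mixed problem is solvable for some $p>1$ when $n\geq4$, and
for no $p>1$ when $n=3$, even in a ball. For a family of sieves made of small
discs, solvability is first lost and then regained as the discs shrink. In the
plane, \eqref{geo} reduces to Carleson's homogeneity condition \cite{C}.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded Lipschitz domain with constant $M$, and let
$D\subset\bd$ be a Borel set with $\sigma(D)>0$.

a) For $p\geq1$, solutions of the $L^p$-mixed problem are unique.

b) If \eqref{geo} holds, there is $p_0=p_0(n,M,\eta,\epsilon,K)>1$ such that
the $L^p$-mixed problem is solvable for $1<p<p_0$, and
\begin{equation}\label{mainest}
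\|(\nabla u)^*\|_{L^p(\bd)}\leq C\big(\|f_N\|_{L^p(N)}+\|f_D\|_{W^{1,p}(D)}\big).
\end{equation}

c) Conversely, if the $L^p$-mixed problem is solvable for some
$p\in(1,\infty)$, then \eqref{geo} holds. In fact, for each
$0<\epsilon<\min(p,2)-1$ it holds with suitable $\eta$ and $K$.
\end{theorem}

Solvability at a given exponent depends on the angles between $D$ and $N$, so
it cannot be described by a bi-Lipschitz invariant condition. It can be read
off from a single solution. Let $G$ be the positive Green function of the mixed
problem with a fixed pole, and let $\mu$ be its flux through the boundary. For
a surface cube $Q$ of side $\ell(Q)$, let $x_Q\in\Omega$ be the point at height
$\ell(Q)/2$ above its center. Precise definitions are in Sections~\ref{prelim}
and~\ref{green}. For a positive measure $\rho$ on $\bd$, set
$$
\MG\rho(x)=\sup_{Q\ni x}\frac{\rho(Q)}{\ell(Q)^{n-2}G(x_Q)} .
$$
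A function $g\geq0$ is identified here with the measure $g\,d\sigma$.

\begin{theorem}\label{fixed}
Let $\Omega$ and $D$ be as in Theorem~\ref{main} and let $1<p\leq2$. The
$L^p$-mixed problem is solvable if and only if $d\mu=k\,d\sigma$ for a function
$k\in L^p(\bd)$ which vanishes on $N$ and satisfies
\begin{equation}\label{test}
\int_Q\MG(k^p\chi_Q)^{p'}\,d\sigma\leq C\int_Qk^p\,d\sigma
\qquad\text{for all surface cubes } Q .
\end{equation}
In this case \eqref{mainest} holds, and the problem is also solvable for every
exponent in $(1,p)$.
\end{theorem}

The method of \cite{OB,TOB} begins with H\"older estimates for the Green
function and a result in Hardy spaces. Those estimates rest on the uniform
thickness of $D$, which we do not have, and we make no claim about Hardy spaces.
We work instead with the measure $\mu$, which is the harmonic measure of the
mixed problem.

After reflection, $\mu$ resembles harmonic measure in a Denjoy domain, and
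several of our tools have ancestors in the theory of harmonic measure. Jones
and Marshall \cite{JM} proved $L^p$ bounds for harmonic measure on homogeneous
subsets of the line. The passage from a lower bound on a fixed portion of each
ball to a reverse H\"older inequality appears in David and Jerison \cite{DJ}
and Bennewitz and Lewis \cite{BL}. The closest analogue of Theorem~\ref{main}
is the geometric characterization of solvability of the $L^p$ Dirichlet problem
by Azzam, Hofmann, Martell, Mourgoglou and Tolsa \cite{AHMMT}. In these results
the set carrying the Dirichlet condition is Ahlfors regular. Our main task is
to understand the ranges of scales on which it is not.

Section~\ref{green} compares $\mu$ with $G$, with constants independent of $D$.
In Section~\ref{reverse} we prove that \eqref{geo} is equivalent to a reverse
H\"older inequality for $\mu$. Section~\ref{dual} treats the estimate dual to
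\eqref{mainest}. Uniqueness is proved in Section~\ref{unique}, and the two
theorems are proved in Section~\ref{lp}. Section~\ref{examples} gives the
examples and shows that the same condition governs operators with variable
coefficients.

\section{Preliminaries}\label{prelim}

A bounded connected open set $\Omega$ is a \emph{Lipschitz domain with constant
$M$} if each $x\in\bd$ is the center of a \emph{coordinate cylinder}. This is a
set $Z_r(x)=\{|y'-x'|<r,\ |y_n-x_n|<(1+M)r\}$, in some orthogonal coordinates,
within which $\Omega$ is the region above the graph of a function with
Lipschitz constant $M$. We cover $\bd$ by finitely many cylinders
$Z_{r_i}(x_i)$, $i\geq1$, such that $Z_{100r_i}(x_i)$ is a coordinate cylinder,
with graph function $\varphi_i$. Put $\Phi_i(y',t)=(y',\varphi_i(y')+t)$.

Fix a ball $B_0$, with center $x_0$, whose closure lies in $\Omega$. Let $r_0$
be a small multiple, depending on $n$ and $M$, of the least of the numbers
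$r_i$ and $\dist(B_0,\bd)$. It is chosen so that the dilates and local Harnack
chains used below stay in the large cylinders and away from $B_0$. If
\eqref{geo} holds for $r\leq cr_0$, a covering argument shows that it holds for
$r\leq r_0$ with a larger $K$. Thus the value of $r_0$ is immaterial.

A \emph{surface cube} is a set $Q=\Phi_i(I\times\{0\})\subset Z_{2r_i}(x_i)$,
where $I\subset\reals^{n-1}$ is a half-open cube parallel to the axes, of side
$\ell(Q)\leq r_0$. Dilates $\lambda Q$ and dyadic subcubes are defined through
$I$. We write $|Q|=\ell(Q)^{n-1}$, so that $|Q|\leq\sigma(Q)\leq C|Q|$. The box
over $Q$ is $T(Q)=\Phi_i(I^\circ\times(0,\ell(Q)))$, and $x_Q$ is the image of
the center of $I\times(0,\ell(Q))$. If $Q(y,\ell)$ denotes the cube with center
$y$ and side $\ell$ in a given coordinate system, then
\begin{equation}\label{cubeball}
\Delta_{\ell/2}(y)\subset Q(y,\ell)\subset\Delta_{b\ell}(y),
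\qquad b=\sqrt{n(1+M^2)} .
\end{equation}
We let $\zeta_Q$ be a Lipschitz function on $\bar\Omega$ with
$0\leq\zeta_Q\leq1$ and $|\nabla\zeta_Q|\leq C/\ell(Q)$, equal to $1$ on
$T(3Q)$ and to $0$ on $\Omega\setminus T(4Q)$. The Hardy--Littlewood maximal
operator on $\bd$ is denoted by $\HL$.

The non-tangential maximal function is $u^*(x)=\sup_{\Gamma(x)}|u|$, where
$$
\Gamma(x)=\{y\in\Omega:|x-y|\leq(1+\alpha)\dist(y,\bd)\}.
$$
Its $L^p$ norms for different $\alpha$ are comparable. We take $\alpha$ so large
that $x_Q\in\Gamma(x)$ whenever $x\in Q$.

We use the following classical facts. A general reference is \cite{K}.

\smallskip
(F1) If $u$ is harmonic and $(\nabla u)^*\in L^p(\bd)$, $p\geq1$, then $u$ and
$\nabla u$ have non-tangential limits a.e., and
$\|u^*\|_{L^p}\leq C(\|(\nabla u)^*\|_{L^p}+|u(x_0)|)$. The non-tangential
limits of a harmonic function in $W^{1,2}$ of a Lipschitz domain agree a.e.\
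with its trace.

\smallskip
(F2) (\cite{JK,V,DK}; see also \cite{Mi,MT} for $n=2$ and for general
topology.) Let $1<p\leq2$. If $f\in W^{1,p}(\bd)$, there is a harmonic $u$ with
boundary values $f$ and $\|(\nabla u)^*\|_{L^p}\leq C\|f\|_{W^{1,p}}$. If
$g\in L^p(\bd)$ has mean zero, there is a harmonic $u$, unique up to constants,
with $\partial u/\partial\nu=g$ and $\|(\nabla u)^*\|_{L^p}\leq C\|g\|_{L^p}$.
For $g\in L^2$ this is the weak solution of the Neumann problem.

\smallskip
(F3) (\cite{D}) Bounded harmonic functions satisfy
$\|v^*\|_{L^s(\bd)}\leq C\|v\|_{L^s(\bd)}$ for $2\leq s<\infty$. Let $\omega_Q$
be harmonic measure for the Lipschitz domain $T(7Q)$ with pole $x_Q$. On $3Q$
it is absolutely continuous with respect to $\sigma$, and
$$
\sigma(E)\leq C\omega_Q(E)^\theta|Q|,\qquad E\subset3Q,
$$
where $C$ and $\theta>0$ depend only on $n$ and $M$.

\smallskip
(F4) (\cite{HW}) If $w\geq0$ is bounded and harmonic in $T(7Q)$, then $w(x_Q)$
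is the integral of its non-tangential limits against $\omega_Q$. Moreover, with
$C=C(n,M)$ and $P$ ranging over dyadic subcubes of $Q$,
$$
\omega_Q\Big(\Big\{x\in Q:\sup_{P\ni x}w(x_P)>t\Big\}\Big)\leq Cw(x_Q)/t,
\qquad t>0 .
$$

\section{Green function estimates and harmonic measure}\label{green}

In this section we define $G$ and $\mu$ and compare them. Write
$\E(u,v)=\int_\Omega\nabla u\cdot\nabla v\,dy$ and
$$
V=\{u\in W^{1,2}(\Omega):\text{ the trace of $u$ vanishes $\sigma$-a.e.\ on }D\}.
$$
This is a closed subspace, and $\E$ is coercive on it because $\sigma(D)>0$.
Like the problem \eqref{MP}, it depends on $D$ only up to sets of measure zero.
We let $V(Q)$ be the space of elements of $V$ which vanish a.e.\ in
$\Omega\setminus T(Q)$. Integration along vertical lines gives
\begin{equation}\label{poincare}
\int_\Omega z^2\,dy\leq C\ell(Q)^2\E(z,z)
\end{equation}
for every $z\in W^{1,2}(\Omega)$ which vanishes outside $T(7Q)$.

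For $\phi\in W^{1,2}(\Omega)$, let $S\phi$ be the weak solution with Dirichlet
data $\phi$ on $D$ and zero Neumann data on $N$. That is,
$$
S\phi-\phi\in V,\qquad \E(S\phi,\psi)=0\quad\text{for all }\psi\in V .
$$
The operator $S$ is bounded on $W^{1,2}(\Omega)$ and $S1=1$. If $\phi\geq0$
a.e.\ on $D$, then $(S\phi)^-$ lies in $V$, and using it as a test function
shows that $S\phi\geq0$. Hence there is a probability measure $\mu$ on $\bd$
such that
\begin{equation}\label{defmu}
\int_{\bd}\phi\,d\mu=S\phi(x_0)\qquad\text{for all Lipschitz functions }\phi
\text{ on }\bar\Omega .
\end{equation}
We denote by $k$ the density of the absolutely continuous part of $\mu$.

Let $G\in V$ be the solution of
$$
\E(G,\psi)=\frac1{|B_0|}\int_{B_0}\psi\,dy,\qquad\psi\in V .
$$
This is the Green function with its pole averaged over $B_0$. It is positive in
$\Omega$ and harmonic off $\bar B_0$. Taking $\psi=S\phi-\phi$ and using the
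mean value property, we obtain
\begin{equation}\label{flux}
S\phi(x_0)=-\E(G,\phi)\qquad\text{if $\phi\in W^{1,2}(\Omega)$ vanishes on }B_0 .
\end{equation}

We say that $u\in W^{1,2}(\Omega)$ has \emph{zero mixed data in $T(Q)$} if
$u=0$ a.e.\ on $D\cap Q$ and $\E(u,\psi)=0$ for all $\psi\in V(Q)$. In the
rest of this section, constants depend only on $n$ and $M$ unless we say
otherwise.

The first lemma is a Carleson estimate. See Ancona \cite{An} for the analogue
in Denjoy domains. It applies to any cube contained in the tenfold dilate of a
surface cube.

\begin{lemma}\label{carleson}
If $u\geq0$ has zero mixed data in $T(2Q)$, then
$$
\sup_{T(Q)}u\leq Cu(x_Q),\qquad
\int_{T(Q)}|\nabla u|^2\,dy\leq C\ell(Q)^{n-2}u(x_Q)^2 .
$$
\end{lemma}

\begin{proof}
Let $\xi$ be a Lipschitz cutoff which vanishes on $\Omega\setminus T(2Q)$. For
$\beta\geq0$ and $m>0$, the function $\xi^2u\min(u,m)^\beta$ lies in $V(2Q)$.
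With these test functions, Moser's iteration \cite{Mo} needs only the Sobolev
inequality in $T(2Q)$. It gives, for every $a>0$,
$$
\sup_{T(5Q/4)}u\leq C_a\Big(\ell(Q)^{-n}\int_{T(3Q/2)}u^a\,dy\Big)^{1/a}.
$$
By Harnack's inequality, $u(y)\leq C(\ell(Q)/\dist(y,\bd))^Ju(x_Q)$ in
$T(3Q/2)$ for some $J=J(n,M)$. The choice $a=1/(2J)$ shows that
$u\leq Cu(x_Q)$ in $T(5Q/4)$. The test function $\xi^2u$ gives Caccioppoli's
inequality, and the second estimate follows.
\end{proof}

The next lemma replaces the comparison between harmonic measure and the Green
function in \cite{D,CFMS}. The principle that such comparisons need only a
Carleson estimate is found in Aikawa \cite{Ai}.

\begin{lemma}\label{key}
Let $Q$ be a surface cube, let $\phi\geq0$ be Lipschitz, and let $v=S\phi$.
There is $w\in W^{1,2}(\Omega)$, harmonic in $T(7Q)$, such that $0\leq w\leq v$,
$w=\phi$ a.e.\ on $D\cap3Q$,
\begin{equation}\label{split}
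v\leq w+Cv(x_Q)\qquad\text{in }T(Q),
\end{equation}
and
\begin{equation}\label{compare}
\int_{\bd}\zeta_Q\phi\,d\mu\approx\ell(Q)^{n-2}G(x_Q)\,w(x_Q).
\end{equation}
\end{lemma}

\begin{proof}
Write $\ell=\ell(Q)$ and $\zeta=\zeta_Q$. Define $w$ by requiring that
$w-\zeta\phi\in V(7Q)$ and $\E(w,\psi)=0$ for all $\psi\in V(7Q)$. Both $w^-$
and $(w-v)^+$ lie in $V(7Q)$, and testing with them gives $0\leq w\leq v$. The
function $v-w$ has zero mixed data in $T(2Q)$, so \eqref{split} follows from
Lemma~\ref{carleson}.

Let $I$ be the left-hand side of \eqref{compare}. Choose a Lipschitz cutoff
$\xi$ which is $1$ on $T(5Q)$, vanishes on $\Omega\setminus T(6Q)$, and has
$|\nabla\xi|\leq C/\ell$. The functions $w$ and $\xi w$ differ from $\zeta\phi$
by elements of $V(7Q)$, on which $\E(G,\cdot)$ vanishes. By \eqref{defmu} and
\eqref{flux},
\begin{equation}\label{I}
I=-\E(G,w)=-\E(G,\xi w).
\end{equation}

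We prove the upper bound first. As $\xi G\in V(7Q)$, we have $\E(w,\xi G)=0$.
Adding this to \eqref{I} gives
$$
I=\int_{T(6Q)\setminus T(5Q)}\nabla\xi\cdot(G\nabla w-w\nabla G)\,dy .
$$
Divide $6Q\setminus5Q$ into cubes $P$ of side $\ell/10$. Since
$2P\subset7Q\setminus4Q$, both $G$ and $w$ have zero mixed data in $T(2P)$, and
Lemma~\ref{carleson} applies in $T(P)$. The rest of the region of integration
is at distance at least $c\ell$ from $\partial T(7Q)$, and there we use
interior estimates. Together with Harnack's inequality, this shows that on the
whole region $w\leq Cw(x_Q)$ and $\int|\nabla w|^2\leq C\ell^{n-2}w(x_Q)^2$.
The same holds for $G$. Hence $I\leq C\ell^{n-2}G(x_Q)w(x_Q)$.

For the lower bound we may assume that $t=w(x_Q)/G(x_Q)$ is positive. Let
$z=\min(tG,w)$. Then $z\in V(7Q)$, so $\E(G,z)=\E(w,z)=0$. The functions $tG-z$
and $w-z$ are the positive and negative parts of $tG-w$, and therefore
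$$
0=\E(tG-z,w-z)=t\E(G,w)+\E(z,z).
$$
Thus $tI=\E(z,z)$. By Harnack's inequality, $z\geq cw(x_Q)$ on a ball of radius
$c\ell$ about $x_Q$. Now \eqref{poincare} gives $tI\geq c\ell^{n-2}w(x_Q)^2$,
which is the lower bound.
\end{proof}

Put
$$
H(Q)=G(x_Q)/\ell(Q),\qquad\text{so that}\qquad H(Q)|Q|=\ell(Q)^{n-2}G(x_Q).
$$
By Harnack's inequality, $H$ takes comparable values on nearby cubes of
comparable size. The next lemma says that $H(Q)$ controls the average density
of $\mu$ near $Q$, and is comparable to it when $D$ occupies a fixed portion of
$3Q$.

\begin{lemma}\label{Hfacts}
Let $Q$ be a surface cube.

a) We have $\mu(3Q)\leq CH(Q)|Q|$.

b) If $P$ is a dyadic subcube of $Q$, then $\ell(P)H(P)\leq C\ell(Q)H(Q)$.

c) For $\gamma>0$ there is $c_\gamma=c(n,M,\gamma)>0$ such that if
$\sigma(D\cap3Q)\geq\gamma|Q|$, then
$$
\sigma(\{y\in3Q:k(y)\geq c_\gamma H(Q)\})\geq\gamma|Q|/2 .
$$
\end{lemma}

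\begin{proof}
Part a) follows from \eqref{compare} with $\phi=1$, and b) follows from
Lemma~\ref{carleson} applied to $G$. For c), we use \eqref{compare} and (F4) to
get
$$
\int_{\bd}\phi\,d\mu\geq cH(Q)|Q|\,w(x_Q)\geq cH(Q)|Q|\int_{D\cap3Q}\phi\,d\omega_Q
$$
for every Lipschitz $\phi\geq0$. Hence $k\geq cH(Q)|Q|\,d\omega_Q/d\sigma$
a.e.\ on $D\cap3Q$. The subset of $3Q$ where $|Q|\,d\omega_Q/d\sigma<\tau$ has
$\omega_Q$-measure at most $C\tau$. By (F3), its surface measure is at most
$C\tau^\theta|Q|$, and we choose $\tau$ so that $C\tau^\theta\leq\gamma/2$.
\end{proof}

\section{Reverse H\"older inequalities}\label{reverse}

This section contains the geometric part of the argument. For $1<q<\infty$, we
say that $(RH_q)$ holds if $d\mu=k\,d\sigma$, $k=0$ a.e.\ on $N$, and
\begin{equation}\label{RH}
\int_Qk^q\,d\sigma\leq CH(Q)^q|Q|\qquad\text{for all surface cubes }Q .
\end{equation}
Note that $H(Q)$ may be much larger than the average of $k$ over $Q$ or over
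any fixed dilate of $Q$.

\begin{theorem}\label{RHthm}
a) If \eqref{geo} holds, then $(RH_q)$ holds for some
$q=q(n,M,\eta,\epsilon,K)>1$.

b) If $(RH_q)$ holds and $0<\epsilon<q-1$, then \eqref{geo} holds for some
$\eta$ and $K$.
\end{theorem}

We prove part a) with the help of two lemmas. Until that proof is complete, we
assume \eqref{geo} and allow constants to depend on $\eta$, $\epsilon$ and $K$.
Decreasing $\eta$ preserves \eqref{geo}, so we assume that $\eta\leq1$. Put
$$
\eta_1=4^{1-n}\eta,\qquad q_1=1+\epsilon/2 .
$$
Call a surface cube $Q$ \emph{thick} if $\sigma(D\cap3Q)\geq\eta_1|Q|$. Let
$\mathcal F(P)$ be the family of maximal thick dyadic subcubes of $P$. If $P$
is thick, this family is $\{P\}$. Since $\eta_1<1$, the Lebesgue density
theorem shows that $\mathcal F(P)$ covers almost all of $D\cap P$.

\begin{lemma}\label{packing}
For every surface cube $P$,
\begin{equation}\label{pack}
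\sum_{Q\in\mathcal F(P)}\ell(Q)^{n-1-q_1}\leq C\ell(P)^{n-1-q_1},
\end{equation}
and $\mu\big(P\setminus\bigcup_{Q\in\mathcal F(P)}Q\big)=0$.
\end{lemma}

\begin{proof}
We may assume that $P$ is not thick. Let $Q\in\mathcal F(P)$ have side
$t=2^{-m}\ell(P)$, $m\geq1$. Let $y\in D\cap3Q$ and $t\leq s\leq\ell(P)/2$.
There is a strict dyadic ancestor $Q'\subset P$ of $Q$ with
$2s\leq\ell(Q')<4s$. It is not thick, and $\Delta_s(y)\subset3Q'$. Hence
$\sigma(D\cap\Delta_s(y))\leq\eta_1(4s)^{n-1}=\eta s^{n-1}$. This proves that
$$
D\cap3Q\subset D(\eta;t,\ell(P)/2)\cap3P .
$$
For fixed $m$ the sets $3Q$ have bounded overlap. We cover $3P$ by a bounded
number of surface balls of radius $\ell(P)/2$ and apply \eqref{geo} to obtain
$$
\sum_{Q\in\mathcal F(P),\ \ell(Q)=2^{-m}\ell(P)}|Q|\leq C2^{-m(1+\epsilon)}|P| .
$$
Multiplying by $(2^{-m}\ell(P))^{-q_1}$ and summing in $m$ gives \eqref{pack}.

For the second assertion we use the following consequence of the positivity of
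$S$. If $\phi$ is Lipschitz, $\psi\in W^{1,2}(\Omega)$, and $\phi\leq\psi$
a.e.\ on $D$, then
\begin{equation}\label{capacity}
\int_{\bd}\phi\,d\mu\leq S\psi(x_0)\leq C_{\Omega,D}\|\psi\|_{W^{1,2}(\Omega)} .
\end{equation}

First let $\Sigma$ be the relative boundary of a surface cube. Its
$t$-neighborhood in $\reals^n$ has volume $O(t^2)$. Let
$\xi(t)=\min(1,(2-t)^+)$ and
$\phi_m=m^{-1}\sum_{i=m+1}^{2m}\xi(2^i\dist(\cdot,\Sigma))$. The gradients of
the summands live on disjoint sets, so $\|\phi_m\|_{W^{1,2}}^2=O(1/m)$. As
$\phi_m=1$ on $\Sigma$, \eqref{capacity} gives $\mu(\Sigma)=0$.

Enumerate $\mathcal F(P)$ as $Q_1,Q_2,\dots$. It now suffices to show that
$\mu(E)=0$ for each compact set $E$ in the relative interior of $P$ which
misses every $\bar Q_j$. Let $\psi_m=\sup_{j>m}\zeta_{Q_j}$, an empty supremum
being zero. By \eqref{pack}, $\sum_j\ell(Q_j)^{n-2}<\infty$. Therefore
$$
\|\psi_m\|_{W^{1,2}}^2\leq\sum_{j>m}\|\zeta_{Q_j}\|_{W^{1,2}}^2\longrightarrow0 .
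$$
Choose a Lipschitz function $\phi$ with values in $[0,1]$ which is $1$ on $E$
and vanishes on $\bd\setminus P$ and on $Q_1,\dots,Q_m$. Since $\mathcal F(P)$
covers almost all of $D\cap P$, we have $\phi\leq\psi_m$ a.e.\ on $D$. Thus
\eqref{capacity} gives $\mu(E)\leq C_{\Omega,D}\|\psi_m\|_{W^{1,2}}$ for all
$m$.
\end{proof}

\begin{lemma}\label{stopping}
For every surface cube $R$ there is a family $\mathcal C(R)$ of disjoint thick
dyadic subcubes such that
\begin{gather}
\sum_{Q\in\mathcal C(R)}|Q|\leq\tfrac12|R|,\label{s1}\\
\sum_{Q\in\mathcal C(R)}H(Q)^{q_1}|Q|\leq C_1H(R)^{q_1}|R|,\label{s2}\\
\mu\leq CH(R)\,\sigma\quad\text{as measures on }
E(R):=R\setminus\textstyle\bigcup_{Q\in\mathcal C(R)}Q .\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\lambda>1$, and let $\mathcal P$ be the family of maximal dyadic subcubes
$P$ of $R$ with $H(P)>\lambda H(R)$. Comparing $P$ with its parent gives
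$H(P)\leq C\lambda H(R)$. We set
$\mathcal C(R)=\bigcup_{P\in\mathcal P}\mathcal F(P)$.

To prove \eqref{s1}, we divide $\mathcal P$ into two classes. Suppose first
that $\sigma(D\cap3P)<\gamma|P|$. On each cube of $\mathcal F(P)$ we have
$\HL(\chi_{D\cap3P})\geq c\eta_1$. By the weak type $(1,1)$ inequality,
$\sum_{Q\in\mathcal F(P)}|Q|\leq C\gamma\eta_1^{-1}|P|$. We fix $\gamma$ so
that this is at most $|P|/4$. If instead $\sigma(D\cap3P)\geq\gamma|P|$, then
Lemma~\ref{Hfacts}c) gives $\HL(k\chi_{3R})\geq c\lambda H(R)$ on $P$. By the
weak type inequality and Lemma~\ref{Hfacts}a), the sum of $|P|$ over this class
is at most $C\lambda^{-1}|R|$. We fix $\lambda$ so that this is at most
$|R|/4$, and \eqref{s1} follows.

By Lemma~\ref{Hfacts}b) and \eqref{pack},
$$
\sum_{Q\in\mathcal F(P)}H(Q)^{q_1}|Q|
\leq C(\ell(P)H(P))^{q_1}\sum_{Q\in\mathcal F(P)}\ell(Q)^{n-1-q_1}
\leq CH(R)^{q_1}|P| .
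$$
Summing over $\mathcal P$ gives \eqref{s2}.

By Lemma~\ref{packing}, $E(R)$ differs from
$F=R\setminus\bigcup_{P\in\mathcal P}P$ by a set of $\mu$-measure zero. A
dyadic subcube $Q$ of $R$ which meets $F$ has $H(Q)\leq\lambda H(R)$. Thus
Lemma~\ref{Hfacts}a) gives $\mu(Q\cap F)\leq CH(R)\sigma(Q)$ for every dyadic
subcube $Q$, and this implies \eqref{s3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RHthm}a)]
Fix a surface cube $R$. Let $\mathcal C_0=\{R\}$ and
$\mathcal C_{j+1}=\bigcup_{Q\in\mathcal C_j}\mathcal C(Q)$. The sets $E(Q)$,
for $Q$ in all these generations, are pairwise disjoint, and
$\sigma(E(Q))\geq|Q|/2$ by \eqref{s1}. For $j\geq1$ each $Q\in\mathcal C_j$ is
thick, so Lemma~\ref{Hfacts}c) gives $H(Q)^{1/2}\leq C\HL(k^{1/2}\chi_{3R})$ on
$Q$. The maximal theorem in $L^2$ and Lemma~\ref{Hfacts}a) yield
$$
\sum_{j\geq1}\sum_{Q\in\mathcal C_j}H(Q)|Q|
\leq C\int_{\bd}\HL(k^{1/2}\chi_{3R})^2\,d\sigma
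\leq C\int_{3R}k\,d\sigma\leq C_2H(R)|R| .
$$
Fix an integer $m\geq4C_2$. There is $j\in\{1,\dots,m\}$ such that the family
$\mathcal G(R)=\mathcal C_j$ satisfies
\begin{equation}\label{g1}
\sum_{Q\in\mathcal G(R)}H(Q)|Q|\leq\tfrac14H(R)|R| .
\end{equation}
We may assume that $C_1\geq1$. Iteration of \eqref{s2} gives
\begin{equation}\label{g2}
\sum_{Q\in\mathcal C_i}H(Q)^{q_1}|Q|\leq C_1^mH(R)^{q_1}|R|,\qquad 0\leq i\leq m .
\end{equation}
Choose $\tau\in(0,1)$ with $4^{\tau-1}C_1^{m\tau}\leq1/2$, and let
$q=1-\tau+\tau q_1$. This exponent does not depend on $R$. From \eqref{g1},
\eqref{g2} and H\"older's inequality,
\begin{equation}\label{g3}
\sum_{Q\in\mathcal G(R)}H(Q)^q|Q|\leq\tfrac12H(R)^q|R| .
\end{equation}
The set $F(R)=R\setminus\bigcup_{Q\in\mathcal G(R)}Q$ is the union of the sets
$E(Q)$ with $Q\in\mathcal C_i$ and $i<j$. By \eqref{s3}, $\mu$ is absolutely
continuous on $F(R)$. By \eqref{s3}, \eqref{g2} and H\"older's inequality,
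\begin{equation}\label{g4}
\int_{F(R)}k^q\,d\sigma\leq C\sum_{i<j}\sum_{Q\in\mathcal C_i}H(Q)^q|Q|
\leq CH(R)^q|R| .
\end{equation}

Now repeat the construction in each cube of $\mathcal G(R)$, and continue. By
\eqref{g1} and Lemma~\ref{Hfacts}a), the cubes which remain after $i$ steps
have total $\mu$-measure at most $C4^{-i}H(R)|R|$. Hence $\mu$ is carried on
$R$ by the sets $F(Q)$ produced along the way, and it is absolutely continuous.
Summing \eqref{g4} over these sets with the help of \eqref{g3} gives
\eqref{RH}.

Finally, we apply Lemma~\ref{packing} to all dyadic subcubes of $R$ and see
that $\mu$-a.e.\ point of $R$ lies in arbitrarily small thick cubes. A point of
density of $N$ does not have this property. Thus $k=0$ a.e.\ on $N$.
\end{proof}

For the converse, we show that $G$ decays more slowly than any prescribed power
across scales at which $D$ is sufficiently sparse. The point of the next lemma
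is that $c_0$ does not depend on $\kappa$.

\begin{lemma}\label{slow}
There is $c_0=c_0(n,M)\in(0,1)$ with the following property. Assume $(RH_q)$
and let $0<\kappa<1$. Then there is $\gamma\in(0,1)$ such that if $4Q$ is a
surface cube and $\sigma(D\cap4Q)\leq\gamma|Q|$, we have
$$
G(x_{\kappa Q})\geq c_0G(x_Q).
$$
\end{lemma}

\begin{proof}
Let $W$ be the space of functions in $W^{1,2}(\Omega)$ which vanish a.e.\
outside $T(2Q)$, with no condition on $D$. Let $z\in W$ satisfy
$\E(G+z,\psi)=0$ for all $\psi\in W$. By \eqref{flux},
$\E(z,\psi)=S\psi(x_0)$ for $\psi\in W$, and the choice $\psi=z^-$ shows that
$z\geq0$.

Let $m=\sup_{T(2Q)}G$. By Lemma~\ref{carleson}, $m\leq CG(x_Q)$. The function
$\min(z,(G+z-m)^+)$ lies in $W$ and equals $(G+z-m)^+$ in $T(2Q)$. Testing with
it gives $G+z\leq m$ in $T(2Q)$, and so $z\leq m\zeta_Q$. Since $k$ vanishes on
$N$, H\"older's inequality and \eqref{RH} give
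$$
\E(z,z)=Sz(x_0)\leq m\int_{D\cap4Q}k\,d\sigma
\leq C\gamma^{1/q'}\ell(Q)^{n-2}G(x_Q)^2 .
$$
The function $z$ is harmonic in $T(2Q)$. By \eqref{poincare} and the mean value
property,
\begin{equation}\label{zsmall}
z(x_{\kappa Q})\leq C\kappa^{-n/2}\gamma^{1/(2q')}G(x_Q).
\end{equation}

On the other hand, $G+z$ is a positive harmonic function in $T(2Q)$ with zero
Neumann data on all of $2Q$. After flattening the boundary and reflecting, it
becomes a solution of a uniformly elliptic equation in divergence form. Moser's
Harnack inequality \cite{Mo} gives
$$
G+z\geq2c_0(G+z)(x_Q)\geq2c_0G(x_Q)\qquad\text{in }T(Q),
$$
with $c_0=c_0(n,M)$. It remains to choose $\gamma$ so that the right-hand side
of \eqref{zsmall} is at most $c_0G(x_Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RHthm}b)]
Define $\beta\in(0,1)$ by $(1-\beta)q=1+\epsilon$, and $\kappa$ by
$\kappa^\beta=c_0$. Let $\gamma$ be given by Lemma~\ref{slow} and set
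$\eta=\gamma(4b)^{1-n}$, with $b$ as in \eqref{cubeball}. It is enough to
consider $0<t\leq r\leq r_0/6$. Let $x\in\bd$, use the coordinates of a
cylinder $Z_{r_i}(x_i)$ which contains $x$, and put $R=Q(x,6r)$.

Let $y\in D(\eta;t,r)\cap\Delta_r(x)$ be a point of density of $D$, and let
$s_j=\kappa^jr$. Since $\sigma(\Delta_s(y))\geq(s/b)^{n-1}$, there is a first
index $j\geq0$ with
\begin{equation}\label{first}
\sigma(D\cap\Delta_{s_j}(y))>\eta s_j^{n-1}.
\end{equation}
By the definition of $D(\eta;t,r)$, we have $s_j<t$. Put $Q_l=Q(y,s_l/(4b))$.
For $l<j$ we have $4Q_l\subset\Delta_{s_l}(y)$, and hence
$\sigma(D\cap4Q_l)\leq\gamma|Q_l|$. We apply Lemma~\ref{slow} $j$ times and
obtain $G(x_{Q_j})\geq\kappa^{j\beta}G(x_{Q_0})$. Therefore
$$
H(Q_j)\geq\kappa^{-j(1-\beta)}H(Q_0)\geq c(r/t)^{1-\beta}H(R).
$$
The cube $P=Q(y,s_j)$ satisfies $H(P)\approx H(Q_j)$ and
$\Delta_{s_j}(y)\subset3P\subset R$. By \eqref{first} and
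Lemma~\ref{Hfacts}c),
$$
\HL(k\chi_R)(y)\geq cH(P)\geq c(r/t)^{1-\beta}H(R).
$$
This holds at a.e.\ point of $D(\eta;t,r)\cap\Delta_r(x)$. The maximal theorem
in $L^q$ and \eqref{RH} now give
$$
\sigma(D(\eta;t,r)\cap\Delta_r(x))
\leq C(t/r)^{(1-\beta)q}H(R)^{-q}\int_Rk^q\,d\sigma
\leq C(t/r)^{1+\epsilon}r^{n-1},
$$
which is \eqref{geo}.
\end{proof}

\section{Estimates for solutions with zero Neumann data}\label{dual}

From now on constants may depend on $\Omega$, $D$ and the exponents. We say
that $(D_s)$ holds if
\begin{equation}\label{Ds}
\|S\phi\|_{L^s(\bd)}\leq C\|\phi\|_{L^s(D)}\qquad\text{for all Lipschitz }\phi .
\end{equation}
As $|S\phi|\leq S|\phi|$, it is enough to consider $\phi\geq0$. We write
$(T_p)$ for the condition in Theorem~\ref{fixed}: $d\mu=k\,d\sigma$,
$k\in L^p(\bd)$, $k=0$ a.e.\ on $N$, and \eqref{test} holds.

\begin{theorem}\label{dualthm}
Let $1<p\leq2$.

a) The conditions $(D_{p'})$ and $(T_p)$ are equivalent, and they imply
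$(RH_p)$.

b) If $(RH_q)$ holds for some $q>p$, then $(D_{p'})$ holds.
\end{theorem}

The main step is the following lemma, which is valid for every $D$. Its proof
is a good-$\lambda$ argument in the manner of Muckenhoupt and Wheeden
\cite{MW}, with a local splitting of the solution as in Shen \cite{Sh}.

\begin{lemma}\label{goodlambda}
If $2\leq s<\infty$ and $\phi\geq0$ is Lipschitz, then
$$
\|S\phi\|_{L^s(\bd)}\approx\|\MG(\phi\mu)\|_{L^s(\bd)} .
$$
\end{lemma}

\begin{proof}
Let $v=S\phi$, a bounded nonnegative harmonic function. Lemma~\ref{key} gives
$\MG(\phi\mu)\leq Cv^*$, and one inequality follows from (F3).

For the other, cover $\bd$ by finitely many cubes $R$ such that $4R$ is a
surface cube. For each of them,
$\int_R\phi\,d\mu\leq C\inf_R\MG(\phi\mu)$. Consequently
\begin{equation}\label{top}
v(x_R)\leq Cv(x_0)=C\int_{\bd}\phi\,d\mu\leq C\|\MG(\phi\mu)\|_{L^s(\bd)} .
\end{equation}
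Fix $R$. For $x\in R$, let $F(x)$ be the supremum of $v(x_P)$ over the dyadic
subcubes $P$ of $R$ which contain $x$. Then $F$ is bounded, and $v\leq F$ a.e.\
on $R$.

Let $t\geq v(x_R)$ and $\gamma>0$. The set $\{F>t\}$ is the union of the
maximal dyadic cubes $Q$ with $v(x_Q)>t$. These are proper subcubes of $R$, so
$v(x_Q)\leq Ct$ by Harnack's inequality. Fix such a cube and let $w$ be as in
Lemma~\ref{key}. By \eqref{split}, $v\leq w+C_3t$ in $T(Q)$. Thus if $x\in Q$
and $F(x)>(C_3+1)t$, there is a dyadic cube $P$ with $x\in P\subset Q$ and
$w(x_P)>t$.

Suppose that $\MG(\phi\mu)\leq\gamma t$ at some point of $Q$. Then
\eqref{compare} gives
$$
w(x_Q)\leq\frac{C}{\ell(4Q)^{n-2}G(x_{4Q})}\int_{4Q}\phi\,d\mu\leq C\gamma t .
$$
By (F4) and (F3), the subset of $Q$ where $F>(C_3+1)t$ has surface measure at
most $C\gamma^\theta|Q|$. Summing over $Q$, we find
$$
\sigma(\{F>(C_3+1)t\})\leq C\gamma^\theta\sigma(\{F>t\})
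+\sigma(\{\MG(\phi\mu)>\gamma t\}).
$$
We multiply by $t^{s-1}$ and integrate over $t\geq v(x_R)$. For small $\gamma$
the first term on the right can be absorbed, and we obtain
$$
\|F\|_{L^s(R)}\leq Cv(x_R)+C\|\MG(\phi\mu)\|_{L^s(\bd)} .
$$
With \eqref{top}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dualthm}]
Assume $(D_{p'})$. By \eqref{top} and Lemma~\ref{goodlambda}, we have
$|\int\phi\,d\mu|\leq C\|\phi\|_{L^{p'}(D)}$ for Lipschitz $\phi$. Hence
$d\mu=k\,d\sigma$, with $k\in L^p$ and $k=0$ a.e.\ on $N$. For a measure of
this form, Lemma~\ref{goodlambda}, density and Fatou's lemma show that
$(D_{p'})$ is equivalent to
\begin{equation}\label{maxineq}
\|\MG(\phi k)\|_{L^{p'}(\bd)}\leq C\|\phi\|_{L^{p'}(D)},
\qquad 0\leq\phi\in L^{p'}(D).
\end{equation}
The choice $\phi=k^{p-1}\chi_Q$ gives \eqref{test}.

The converse is Sawyer's argument \cite{Sa}. Assume $(T_p)$. The cubes with
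$\ell(Q)\geq cr_0$ contribute at most $C\|k\|_{L^p}\|\phi\|_{L^{p'}(D)}$ to
$\MG(\phi k)$. Using the usual shifted dyadic grids in each coordinate
cylinder, we find finitely many grids such that each remaining cube lies in a
surface cube of comparable size from one of the grids. By Harnack's inequality
and monotone convergence, it is enough to prove \eqref{maxineq}, with a uniform
constant, when the supremum is restricted to a finite family of surface cubes
from one grid.

Let $d\rho=k^p\,d\sigma$, and write $\phi=gk^{p-1}$ on the set where $k>0$. Let
$g_Q$ be the average of $g$ over $Q$ with respect to $\rho$, and let
$a_Q=\rho(Q)/(H(Q)|Q|)$. Cubes with $\rho(Q)=0$ may be discarded. The
restricted maximal function equals $\sum_Qa_Qg_Q\chi_{E_Q}$ for suitable
disjoint sets $E_Q\subset Q$. For each $R$ in the family, \eqref{test} gives
$$
\sum_{Q\subset R}a_Q^{p'}\sigma(E_Q)\leq\int_R\MG(k^p\chi_R)^{p'}\,d\sigma
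\leq C\rho(R).
$$
The dyadic Carleson embedding theorem for the measure $\rho$ then yields
$$
\sum_Qa_Q^{p'}\sigma(E_Q)\,g_Q^{p'}\leq C\int g^{p'}\,d\rho
\leq C\int_D\phi^{p'}\,d\sigma .
$$
This proves \eqref{maxineq}, and hence $(D_{p'})$.

Since $\MG(k^p\chi_Q)\geq a_Q$ on $Q$, \eqref{test} also gives
$a_Q^{p'}|Q|\leq C\rho(Q)$ for every surface cube. This rearranges to
$\rho(Q)\leq CH(Q)^p|Q|$, so $(RH_p)$ holds.

Finally, if $(RH_q)$ holds, H\"older's inequality gives
$\MG(\phi k)\leq C\HL(\phi^{q'}\chi_D)^{1/q'}$. When $p<q$, the maximal theorem
gives \eqref{maxineq}.
\end{proof}

\section{Uniqueness}\label{unique}

Uniqueness requires no information about $D$. It follows by testing the
equation with a bounded function of the solution, a device familiar from the
theory of equations with $L^1$ data \cite{BG}.

\begin{theorem}\label{energy}
Let $u$ solve the $L^1$-mixed problem with $f_D=0$ and $f_N\in L^\infty(N)$.
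Then $u\in V$, and
\begin{equation}\label{greenid}
\E(u,\psi)=\int_{\bd}\psi\frac{\partial u}{\partial\nu}\,d\sigma,
\qquad\psi\in W^{1,2}(\Omega)\cap L^\infty(\Omega).
\end{equation}
If $f_N=0$, then $u=0$.
\end{theorem}

\begin{proof}
We use the smooth domains $\Omega_j$ of Verchota \cite[Theorem 1.12]{V}, which
exhaust $\Omega$ from within. Their boundaries are parametrized by $\bd$ so
that points converge non-tangentially, normals converge a.e., and the Jacobians
are uniformly bounded and tend to $1$ a.e.

Let $\tau_m(t)=m\arctan(t/m)$. Apply the divergence theorem to
$\tau_m(u)\nabla u$ in $\Omega_j$ and let $j\to\infty$. Since $\tau_m$ is
bounded and $(\nabla u)^*\in L^1$, the boundary integrals converge. We obtain
$$
\int_\Omega\frac{|\nabla u|^2}{1+u^2/m^2}\,dy
=\int_N\tau_m(u)f_N\,d\sigma\leq\|f_N\|_{L^\infty(N)}\|u\|_{L^1(\bd)} .
$$
The right-hand side is finite by (F1). Letting $m\to\infty$ shows that
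$\nabla u\in L^2(\Omega)$, and so $u\in V$. If $f_N=0$, then $u$ is constant,
and the constant is zero because $\sigma(D)>0$.

The same limiting argument proves \eqref{greenid} for Lipschitz $\psi$. A
bounded element of $W^{1,2}(\Omega)$ is the limit in norm of uniformly bounded
Lipschitz functions whose traces converge a.e., and the general case follows.
\end{proof}

\section{$L^p$ result}\label{lp}

It remains to connect the mixed problem with the estimate \eqref{Ds}.

\begin{lemma}\label{duality}
a) If $1<p<\infty$ and the $L^p$-mixed problem is solvable, then $(D_{p'})$
holds.

b) If $1<p\leq2$ and $(D_{p'})$ holds, then the $L^p$-mixed problem is solvable
and \eqref{mainest} holds.
\end{lemma}

\begin{proof}
a) Let $X$ be the space of harmonic functions $u$ with $(\nabla u)^*\in L^p$
and $u=0$ a.e.\ on $D$. By (F1), it is a Banach space with the norm
$\|(\nabla u)^*\|_{L^p}+|u(x_0)|$. The map $u\mapsto\partial u/\partial\nu|_N$
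is bounded from $X$ to $L^p(N)$. It is onto by hypothesis and one-to-one by
Theorem~\ref{energy}, so its inverse is bounded.

Let $f\in L^\infty(N)$, let $u\in X$ have Neumann data $f$, and let $\phi$ be
Lipschitz. Since $u\in V$, we have $\E(u,S\phi)=0$. Thus \eqref{greenid} with
$\psi=S\phi$ gives
$$
\Big|\int_NfS\phi\,d\sigma\Big|
=\Big|\int_D\phi\frac{\partial u}{\partial\nu}\,d\sigma\Big|
\leq C\|\phi\|_{L^{p'}(D)}\|f\|_{L^p(N)} .
$$
This bounds $S\phi$ in $L^{p'}(N)$, while on $D$ we have $S\phi=\phi$.

b) By (F2), we may subtract a solution of the regularity problem and assume
that $f_D=0$. Let $f$ be the extension of $f_N$ by zero. By $(D_{p'})$, $S$
extends to a bounded operator from $L^{p'}(D)$ to $L^{p'}(\bd)$. Approximation
by uniformly bounded Lipschitz functions shows that this extension agrees with
the original operator on bounded elements of $W^{1,2}(\Omega)$.

Let $g=S^*f\in L^p(D)$, extended by zero. As $S1=1$, the function $f-g$ has
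mean zero. Let $u$ be the solution of the Neumann problem with data $f-g$ given
by (F2). Then $\partial u/\partial\nu=f_N$ on $N$ and
$\|(\nabla u)^*\|_{L^p}\leq C\|f_N\|_{L^p(N)}$. We claim that $u$ is constant
a.e.\ on $D$.

Let $\psi$ be a bounded function on $\bd$ which has mean zero and vanishes on
$N$. Let $z$ be a weak solution of the Neumann problem with data $\psi$. It is
bounded, by Moser iteration. Since $\E(z,\cdot)$ vanishes on $V$, we have
$Sz=z$. We also have
$$
\int_{\bd}\psi u\,d\sigma=\int_{\bd}z\frac{\partial u}{\partial\nu}\,d\sigma .
$$
Indeed, both sides equal $\E(z,u)$ when the Neumann data of $u$ lie in $L^2$,
and both are continuous in the $L^p$ norm of the data by (F1) and (F2). Hence
$$
\int_D\psi u\,d\sigma=\int_{\bd}zf\,d\sigma-\int_DzS^*f\,d\sigma
=\int_{\bd}(z-Sz)f\,d\sigma=0 .
$$
This proves the claim. Subtracting a constant from $u$ gives the solution.
\end{proof}

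\begin{proof}[Proof of Theorem~\ref{fixed}]
By Lemma~\ref{duality}, solvability is equivalent to $(D_{p'})$ and implies
\eqref{mainest}. By Theorem~\ref{dualthm}a), $(D_{p'})$ is equivalent to
$(T_p)$. The extension of $S$ to $L^{p'}(D)$ is positive and fixes constants,
so it is a contraction on $L^\infty$. By interpolation, $(D_{p'})$ implies
$(D_s)$ for all $s>p'$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part a) follows from Theorem~\ref{energy}.

If \eqref{geo} holds, Theorem~\ref{RHthm}a) gives $(RH_q)$ for some $q>1$. Then
Theorem~\ref{dualthm}b) and Lemma~\ref{duality}b) prove part b) with
$p_0=\min(q,2)$.

If the $L^p$-mixed problem is solvable, Lemma~\ref{duality}a) gives
$(D_{p'})$. By the interpolation just described, $(D_{q'})$ holds with
$q=\min(p,2)$. Theorem~\ref{dualthm}a) gives $(RH_q)$, and part c) follows from
Theorem~\ref{RHthm}b).
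\end{proof}

The same results show that the set of $p\in(1,2]$ for which the problem is
solvable, if it is not empty, is an interval whose right endpoint is the
supremum of those $q\leq2$ for which $(RH_q)$ holds.

\section{Examples and variable coefficients}\label{examples}

In the plane there is no room for a set of dimension less than $n-2$, and the
criterion takes a simpler form.

\begin{corollary}
Let $n=2$. The $L^p$-mixed problem is solvable for some $p>1$ if and only if
there is $c>0$ such that $\sigma(D\cap\Delta_r(y))\geq cr$ for a.e.\ $y\in D$
and all $0<r\leq r_0$.
\end{corollary}

\begin{proof}
If the lower bound holds, the sets \eqref{sparse} are null for $\eta<c$.
Conversely, assume \eqref{geo}. Let $y$ be a point of density of $D$ and let
$P=Q(y,r/(3b))$. The family $\mathcal F(P)$ contains some cube $Q$. The exponent
in \eqref{pack} is negative, so $\ell(Q)\geq c\ell(P)$. Hence
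$\sigma(D\cap\Delta_r(y))\geq\sigma(D\cap3Q)\geq cr$.
\end{proof}

A bi-Lipschitz map changes only the constants in \eqref{geo}. We may therefore
describe $D$ as a subset of a small ball in $\reals^{n-1}$ and lift it to the
boundary of any Lipschitz domain, for instance a ball.

\begin{example}[A cusp]
Let $n\geq3$, let $a>0$ be small, and let
$$
D=\{(y_1,y'')\in\reals\times\reals^{n-2}:0<y_1<a,\ |y''|<y_1^2\}.
$$
The mixed problem is solvable for some $p>1$ if and only if $n\geq4$.

If $y\in D$ and $s\leq y_1^2$, then $\sigma(D\cap\Delta_s(y))\geq cs^{n-1}$.
Thus for $\eta<c$ the set $D(\eta;t,r)$ lies in $\{|y''|<t\}$, and its measure
in a ball of radius $r$ is at most $Ct^{n-2}r$. For $n\geq4$ this is
\eqref{geo} with $\epsilon=n-3$.

Let $n=3$, let $\eta$ be arbitrary, and let $r$ be small. For
$y\in D\cap\Delta_r(0)$ and $s\leq r$, we have
$\sigma(D\cap\Delta_s(y))\leq16r^2s$. Hence all of $D\cap\Delta_r(0)$ lies in
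$D(\eta;t,r)$ with $t=16r^2/\eta$. Its measure is comparable to
$r^3=\eta tr/16$. As $t/r\to0$ with $r$, \eqref{geo} fails for every
$\epsilon>0$. The interface here is an Ahlfors regular curve, so the corkscrew
hypothesis in \cite{TOB} cannot simply be omitted.
\end{example}

\begin{example}[Sieves]
Let $n\geq3$ and $a\geq1$. For all large $m$, let $I_m\subset\reals^{n-1}$ be
the cube of side $R_m=4^{-m}$ centered at $2R_me_1$. Divide $I_m$ into
$m^{n-1}$ equal cubes, and place at the center of each an open disc of radius
$\rho_m=R_mm^{-a}/4$. Let $D$ be the union of all the discs. The mixed problem
is solvable for some $p>1$ if and only if
$$
a=1\qquad\text{or}\qquad a>\frac{n-1}{n-2}.
$$
The threshold is the scaling familiar from boundary homogenization, at which
the capacities of the discs in $I_m$ add up to a quantity comparable to the
capacity of $I_m$.

If $a=1$, the sets \eqref{sparse} are empty for small $\eta$.

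Let $1<a\leq(n-1)/(n-2)$, fix $\eta$, and let $r=R_m/2$. For $y\in D\cap I_m$
and $s\leq r$,
$$
\sigma(D\cap\Delta_s(y))\leq C\rho_m^{n-1}+Cm^{(1-a)(n-1)}s^{n-1}.
$$
Thus for large $m$ we have $D\cap I_m\subset D(\eta;t,r)$ with
$t=C_\eta\rho_m$. In the ball inscribed in $I_m$, this set has measure at least
$$
cm^{(1-a)(n-1)}r^{n-1}\geq cm^{-a}r^{n-1}\geq c_\eta tr^{n-2}.
$$
Since $t/r\to0$, \eqref{geo} fails.

Let $a>(n-1)/(n-2)$, so that $d=(n-1)/a<n-2$. We claim that the sum of $\rho^d$
over the discs of radius $\rho\leq r$ which meet a ball of radius $r$ is at
most $Cr^d$. A cube with $R_m\leq r$ contributes at most
$m^{n-1}\rho_m^d\leq R_m^d$. Only a bounded number of larger cubes meet the
ball, and each of those with $\rho_m\leq r$ contributes at most
$C(1+rm/R_m)^{n-1}\rho_m^d\leq Cr^d$. This proves the claim. For small $\eta$,
only discs of radius less than $t$ meet $D(\eta;t,r)$. Hence the left-hand side
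of \eqref{geo} is at most $Ct^{n-1-d}r^d$, and \eqref{geo} holds with
$\epsilon=n-2-d$.
\end{example}

We close by showing that the criterion does not depend on the operator. Let
$L=\operatorname{div}A\nabla$, where $A$ is real, symmetric, bounded,
measurable and uniformly elliptic, and now let
$\E(u,v)=\int_\Omega A\nabla u\cdot\nabla v\,dy$. For $f\in L^\infty(N)$, let
$u_f\in V$ be the weak solution defined by $\E(u_f,\psi)=\int_Nf\psi\,d\sigma$,
$\psi\in V$. A function $g$ is the \emph{conormal derivative} of $u_f$ if
$\E(u_f,\phi)=\int_{\bd}g\phi\,d\sigma$ for all Lipschitz $\phi$.

\begin{theorem}
Suppose that the elliptic measure of $L$ in $\Omega$ lies in
$A_\infty(d\sigma)$. Then \eqref{geo} holds if and only if there are $p>1$ and
$C$ such that, for every $f\in L^\infty(N)$, the solution $u_f$ has a conormal
derivative $g$ with $g=f$ a.e.\ on $N$ and
$\|g\|_{L^p(\bd)}\leq C\|f\|_{L^p(N)}$.
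\end{theorem}

\begin{proof}
Define $S$, $\mu$ and $G$ using the new form $\E$, with $S\phi(x_0)$ replaced
by the average of $S\phi$ over $B_0$. For Lipschitz $\phi$,
$$
\E(u_f,\phi)=\E(u_f,\phi-S\phi)=\int_Nf\phi\,d\sigma-\int_NfS\phi\,d\sigma .
$$
By duality, the stated property is equivalent to $(D_{p'})$.

Apart from the variational identities, Sections~\ref{green}--\ref{dual} use
only the inequalities of Caccioppoli, Moser and Harnack, the agreement of traces
with non-tangential limits, (F3) and (F4). In \eqref{zsmall}, Moser's local
bound replaces the mean value property. Fact (F4) holds for $L$ by
\cite{CFMS}. The statements about $\omega_Q$ in (F3) follow from the $A_\infty$
hypothesis and the comparison principle of \cite{CFMS}. The first estimate in
(F3) holds for $s\geq s_0$, with some finite $s_0$ \cite[Chapter 1]{K}. Thus
Theorem~\ref{RHthm} holds for $L$, and Theorem~\ref{dualthm} holds for
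$1<p\leq s_0'$, with constants which now depend also on $L$. As in the proof of
Theorem~\ref{main}, it follows that \eqref{geo} is equivalent to $(D_s)$ for
some finite $s$.
\end{proof}

\end{document}
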